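\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\IIi}{${\textrm{II}}_1$ }
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ce}[2]{\mathbb E_{#1}(#2)}
\newcommand{\Norm}[1]{\mathcal N(#1)}
\newcommand{\Normo}[2]{\mathcal N^{#2}(#1)}
\newcommand{\NormN}[2]{\mathcal N_{#2}(#1)}
\newcommand{\Unit}[1]{\mathcal U(#1)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short construction of semi-regular masas\\ of transfinite length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2006 White and Wiggins showed that the normalising tower of a semi-regular masa in the hyperfinite \IIi factor can have any countable ordinal length greater than one, with arbitrary non-trivial countable amenable groups as its successive quotients. We give a short proof. The tower comes from a group of permutations of the direct sum of the prescribed groups, and each level is determined by the image of a single point. The masa is obtained by altering a Cartan masa in the one tensor factor indexed by that point. Its normalisers are located by Bessel's inequality. The only substantial result quoted is Connes' theorem on injective factors.
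\end{abstract}

\section{Introduction}\label{Intro}
Dixmier \cite{Dixmier} proposed distinguishing the maximal abelian self-adjoint subalgebras (masas) of a \IIi factor $M$ by means of their normalisers. For a von Neumann subalgebra $B\subset M$, write $\Unit{B}$ for its unitary group and
$$
\Norm{B}=\{u\in\Unit{M}:uBu^*=B\}.
$$
A masa $A$ is \emph{Cartan} if $\Norm{A}$ generates $M$, and \emph{semi-regular} if it generates a proper subfactor. Tauer \cite{Tauer} obtained infinitely many conjugacy classes of semi-regular masas in the hyperfinite \IIi factor $R$ by counting how often the operation $B\mapsto\Norm{B}''$ must be applied to arrive at $R$. White and Wiggins \cite{WW} continued the count through the ordinals.

\begin{dfn}
Put $\Normo{B}{0}=B$ and $\Normo{B}{\beta+1}=\Norm{\Normo{B}{\beta}}''$. For a limit ordinal $\beta$, put $\Normo{B}{\beta}=(\bigcup_{\gamma<\beta}\Normo{B}{\gamma})''$. The \emph{length} of $B$ is the first ordinal $\alpha$ with $\Normo{B}{\alpha+1}=\Normo{B}{\alpha}$.
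\end{dfn}

Our purpose is to give a simpler proof of their main result \cite[Theorem 2]{WW}, which for $\alpha=2$ is due to Jones and Popa \cite[Theorem 4.1]{JP}.

\begin{thm}[White and Wiggins]\label{Main}
Suppose that $\alpha>1$ is a countable ordinal and that $(G_\beta)_{1\leq\beta<\alpha}$ are non-trivial countable amenable discrete groups. Then $R$ contains a semi-regular masa $A$ of length $\alpha$ such that $\Normo{A}{\alpha}=R$ and
$$
\Norm{\Normo{A}{\beta}}/\Unit{\Normo{A}{\beta}}\cong G_\beta,\qquad 1\leq\beta<\alpha.
$$
\end{thm}

The proof in \cite{WW} builds an iterated wreath product $K$ by transfinite recursion, and computes a tower of normalisers in $K$ by a further transfinite induction. Following \cite{JP}, it then forms a masa in a Bernoulli crossed product $N\rtimes K$ from pairwise orthogonal Cartan masas of $R$, one for each coset of a subgroup. The normalisers of this masa are found from Popa's results on orthogonality \cite{PopaOrth}, and its maximality needs a separate approximation argument. The higher levels of the tower are handled by a double commutant calculation with infinite operator matrices.

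We know of no later proof of the whole theorem, although two later results bear on parts of it. Popa \cite[Theorem 0.1]{PopaMasa} showed that every irreducible hyperfinite subfactor of a separable \IIi factor is generated by the normalisers of some masa, using an iterative approximation and intertwining techniques. Smith, White and Wiggins \cite{SWW} determined the normalisers of irreducible subfactors arising from inclusions of groups, using the basic construction. We shall need neither result.

We retain from \cite{JP,WW} the idea of using orthogonal Cartan masas in a Bernoulli crossed product, and from \cite{WW} the use of a wreath product. The simplification comes from basing both constructions on the set $X=\bigoplus_\beta G_\beta$ and its identity element $e$. In section \ref{Group} we define $K$ directly as a group of permutations of $X$. Whether $k\in K$ belongs to a given level of the tower depends only on $k(e)$, and a single generator shows that an element outside the next level fails to normalise it. This removes both the recursion and the induction. In section \ref{Masa} we index the tensor product by $X$ rather than by $K$. The masa then has only to single out the point $e$, so two orthogonal Cartan masas suffice, and the generators of an irrational rotation algebra provide them. One use of Bessel's inequality replaces the quoted orthogonality results, the approximation argument and the appeal to outerness. In section \ref{Normalisers} a conditional expectation replaces the operator matrices, after which we deduce Theorem \ref{Main}.

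Beyond textbook facts about amenable groups, tensor products and crossed products, we use only the following results of Connes \cite{Connes}: a crossed product of $R$ by a countable amenable group is injective, and an injective \IIi factor with separable predual is isomorphic to $R$.

\section{A group of permutations}\label{Group}
Fix $\alpha$ and $(G_\beta)_{1\leq\beta<\alpha}$ as in Theorem \ref{Main}. Let $X=\bigoplus_{1\leq\beta<\alpha}G_\beta$ be the restricted direct product, with identity $e$, and consider its normal subgroups
$$
X_\beta=\bigoplus_{1\leq\gamma<\beta}G_\gamma,\qquad 1\leq\beta\leq\alpha.
$$
Thus $X_1=\{e\}$, $X_\alpha=X$ and $X_{\beta+1}/X_\beta\cong G_\beta$. Given $1\leq\beta<\alpha$, a coset $C$ of $X_{\beta+1}$ and $g\in G_\beta$, define a permutation of $X$ by
$$
t_{C,g}(x)=\begin{cases}gx&x\in C\\ x&x\notin C.\end{cases}
$$
We call this a \emph{generator of level $\beta$}; its inverse is $t_{C,g^{-1}}$. Let $K$ be the countable group generated by the generators of all levels, and put
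$$
H_\beta=\{k\in K:k(e)\in X_\beta\},\qquad 1\leq\beta\leq\alpha.
$$
Directly from the definition, the sets $H_\beta$ increase from the stabiliser $H_1$ of $e$ to $H_\alpha=K$, and
\begin{equation}\label{Limit}
H_\beta=\bigcup_{1\leq\gamma<\beta}H_\gamma\quad\textrm{for limit ordinals }\beta\leq\alpha.
\end{equation}
The group $K$ is P.~Hall's wreath product of the ordered family $(G_\beta)$, see \cite{Hall}. Wreath products were also used to obtain transfinite towers of group normalisers by Thomas \cite{Thomas}.

To see the mechanism, take $\alpha=3$ and picture $X=G_1\times G_2$ as an array whose rows are the cosets of $G_1$. A generator of level $1$ translates one row, and a generator of level $2$ permutes the rows. The stabiliser $H_1$ fixes every point in the row of $e$ and no other point, so its normaliser is the stabiliser $H_2$ of that row. The same reasoning works for every $\alpha$. We write $\NormN{H}{K}$ for the normaliser of a subgroup $H$ in $K$.

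\begin{lem}\label{Tower}
For $1\leq\beta<\alpha$, the set $H_\beta$ is a subgroup of $K$, with $\NormN{H_\beta}{K}=H_{\beta+1}$ and $H_{\beta+1}/H_\beta\cong G_\beta$.
\end{lem}
\begin{proof}
For all $k\in K$, $x,y\in X$ and $1\leq\beta<\alpha$ we have
\begin{equation}\label{Key}
x^{-1}y\in X_{\beta+1}\quad\Longrightarrow\quad k(x)^{-1}k(y)\in x^{-1}yX_\beta.
\end{equation}
Indeed, a generator of level at least $\beta$ multiplies such $x$ and $y$ on the left by the same element, a generator of lower level changes neither of them modulo $X_\beta$, and (\ref{Key}) is preserved under composition. In particular $K$ permutes the cosets of $X_\beta$. The set $H_\beta$ is the stabiliser of the coset $X_\beta$, so it is a subgroup.

For $k,l\in H_{\beta+1}$, taking $x=e$ and $y=l(e)$ in (\ref{Key}) gives $(kl)(e)\in k(e)l(e)X_\beta$. Hence $k\mapsto k(e)X_\beta$ is a homomorphism $H_{\beta+1}\rightarrow X_{\beta+1}/X_\beta$ with kernel $H_\beta$. It is onto, because $t_{X_{\beta+1},g}(e)=g$ for $g\in G_\beta$. So $H_\beta$ is normal in $H_{\beta+1}$, with quotient $G_\beta$.

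If $k\notin H_{\beta+1}$, then the coset $C=k(e)X_{\beta+1}$ does not contain $e$. For a non-trivial $g\in G_\beta$, the generator $t_{C,g}$ fixes $e$ but moves the coset $k(X_\beta)=k(e)X_\beta$. It therefore lies in $H_\beta$ but not in $kH_\beta k^{-1}$, and so $k\notin\NormN{H_\beta}{K}$.
\end{proof}

\begin{lem}\label{Amenable}
The group $K$ is amenable.
\end{lem}
\begin{proof}
The generators of level $\beta$ generate a direct sum $B_\beta$ of copies of $G_\beta$, one for each coset of $X_{\beta+1}$, and this group is amenable. A generator $s$ of higher level permutes these cosets and commutes with left multiplication by $G_\beta$. Thus $st_{C,g}s^{-1}=t_{s(C),g}$, and $s$ normalises $B_\beta$. For $\beta_1<\dots<\beta_n$, it follows that $B_{\beta_1}$ is normal in $\langle B_{\beta_1},\dots,B_{\beta_n}\rangle$, with quotient a homomorphic image of $\langle B_{\beta_2},\dots,B_{\beta_n}\rangle$. By induction on $n$ all these groups are amenable, and $K$ is their directed union.
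\end{proof}

\section{A masa which marks one point}\label{Masa}
In this section $K$ may be any countable group of permutations of a countable set $X$, and $H$ denotes the stabiliser of a point $e\in X$. We construct a masa whose normalisers generate a crossed product by $H$.

Fix $\lambda\in\mathbb T$ which is not a root of unity, and let $Q=L^\infty(\mathbb T)\rtimes\mathbb Z$ be the crossed product by the corresponding rotation. This is a hyperfinite \IIi factor, generated by unitaries $a,b$ with $ab=\lambda ba$, and $(a^pb^q)_{p,q\in\mathbb Z}$ is an orthonormal basis for $L^2(Q)$. Here and below the inner product is $\ip{y}{z}=\tr(z^*y)$. The tracial tensor product $N=\overline{\bigotimes}_{x\in X}Q$ is again a hyperfinite \IIi factor. Write $a_x,b_x$ for the copies of $a,b$ in position $x$, and let $K$ act on $N$ by
$$
\theta_k(a_x)=a_{k(x)},\qquad\theta_k(b_x)=b_{k(x)}.
$$
Let $M=N\rtimes_\theta K$, with its canonical trace and implementing unitaries $(u_k)_{k\in K}$. Our masa is
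$$
A=\{c_x:x\in X\}'',\qquad\textrm{where}\quad c_x=\begin{cases}b_e&x=e\\ a_x&x\neq e.\end{cases}
$$
It is abelian, since the $c_x$ lie in different tensor factors.

By a \emph{monomial} we mean a product $m=\prod_x a_x^{p_x}b_x^{q_x}$ with only finitely many non-zero exponents. The unitaries $mu_k$, with $m$ a monomial and $k\in K$, form an orthonormal basis for $L^2(M)$. Any two monomials commute up to a scalar, so
\begin{equation}\label{Conj}
wc_x^nw^*\in\mathbb T\,\theta_k(c_x)^n\qquad\textrm{for }w=mu_k,\ x\in X,\ n\geq1.
\end{equation}
An element of $M$ which lies in the $L^2$-closure of a von Neumann subalgebra belongs to that subalgebra. We can therefore locate a unitary by showing that suitable coefficients in this basis vanish. The next lemma, a variant of Popa's orthogonality argument \cite[section 2]{PopaOrth}, does this for us.

\begin{lem}\label{Bessel}
Let $u,w,c\in M$ be unitaries with $uc^nu^*\perp wc^nw^*$ for all $n\geq1$. Then $u\perp w$.
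\end{lem}
\begin{proof}
Put $v_j=c^ju^*wc^{-j}$ for $j\geq0$. For $n\geq1$,
$$
\ip{v_{j+n}}{v_j}=\tr(w^*uc^nu^*wc^{-n})=\ip{uc^nu^*}{wc^nw^*}=0.
$$
So $(v_j)$ is an infinite orthonormal sequence, and $\ip{v_j}{1}=\tr(u^*w)$ for every $j$. Bessel's inequality forces $\tr(u^*w)=0$.
\end{proof}

\begin{thm}\label{MasaThm}
The algebra $A$ is a masa in $M$, $N'\cap M=\mathbb C1$, and $\Norm{A}''=N\rtimes_\theta H$.
\end{thm}
\begin{proof}
Let $u$ be a unitary in $A'\cap M$, and let $w=mu_k$ be a basis element outside $A$. We claim that $u\perp w$. If $k\neq1$, choose $x$ with $k(x)\neq x$. For $n\geq1$ the monomials $uc_x^nu^*=c_x^n$ and $\theta_k(c_x)^n$ are distinct, hence orthogonal, so the claim follows from (\ref{Conj}) and Lemma \ref{Bessel}. If $k=1$, then $w=m$ involves a non-zero power of $a_e$ or of some $b_x$ with $x\neq e$. Hence $c_xwc_x^*=\mu w$ for some $x\in X$ and some scalar $\mu\neq1$. As $u$ commutes with $c_x$, we obtain $\tr(u^*w)=\mu\,\tr(u^*w)$, which proves the claim. Thus $u\in A$, and $A$ is a masa. In particular $N'\cap M\subset A'\cap M=A\subset N$, so $N'\cap M$ is the centre $\mathbb C1$ of $N$.

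Conjugation by a monomial multiplies each $c_x$ by a scalar, and conjugation by $u_h$, for $h\in H$, permutes the $c_x$. Hence $N\rtimes_\theta H\subset\Norm{A}''$. Conversely, take $u\in\Norm{A}$ and a basis element $w=mu_k$ with $k(e)\neq e$. For $n\geq1$ we have $uc_e^nu^*\in A$, while $wc_e^nw^*$ is a scalar multiple of $b_{k(e)}^n$ by (\ref{Conj}). This monomial is not a product of powers of the $c_x$, so it is orthogonal to $A$. Lemma \ref{Bessel} gives $u\perp w$, and therefore $u\in N\rtimes_\theta H$.
\end{proof}

\section{Normalisers of intermediate subfactors}\label{Normalisers}
It remains to pass from the tower of groups to the tower of algebras. The formula for $\Norm{P}''$ below is \cite[Theorem 7]{WW}, and the description of the individual normalisers parallels the one for group factors in \cite{SWW}. We obtain both from a standard intertwining argument, of the kind familiar from the Galois correspondence for crossed products \cite{Choda}.

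\begin{lem}\label{Cross}
Let $M=N\rtimes_\theta K$ be a crossed product of a \IIi factor by a countable group, with $N'\cap M=\mathbb C1$. Let $H$ be any subgroup of $K$ and put $P=N\rtimes_\theta H$. Then $\Norm{P}=\bigcup_{k\in\NormN{H}{K}}u_k\,\Unit{P}$. Consequently
$$
\Norm{P}''=N\rtimes_\theta\NormN{H}{K}\quad\textrm{and}\quad\Norm{P}/\Unit{P}\cong\NormN{H}{K}/H.
$$
\end{lem}
\begin{proof}
Let $\mathbb E_P$ be the trace-preserving conditional expectation onto $P$, and take $u\in\Norm{P}$. The spaces $u_kN$ span a dense subspace of $L^2(M)$, so we can choose $k\in K$ such that $v=u^*u_k$ has $\ce{P}{v}\neq0$. For $y\in N$ we have $vyv^*=u^*\theta_k(y)u\in P$. Applying $\mathbb E_P$ to $vy=(vyv^*)v$ gives
$$
\ce{P}{v}\,y=vyv^*\,\ce{P}{v}.
$$
Thus $v^*\ce{P}{v}$ commutes with $N$, and so is a non-zero scalar. It follows that $v\in\Unit{P}$, so that $u\in u_k\,\Unit{P}$ and $u_k$ normalises $P$.

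For any $k\in K$ we have $u_kPu_k^*=N\rtimes_\theta kHk^{-1}$, and $u_k\in P$ if and only if $k\in H$. Hence $u_k$ normalises $P$ exactly when $k\in\NormN{H}{K}$, which gives the formulae for $\Norm{P}$ and $\Norm{P}''$. Finally, $k\mapsto u_k\,\Unit{P}$ is a homomorphism of $\NormN{H}{K}$ onto $\Norm{P}/\Unit{P}$ with kernel $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Take $X$, $e$, $K$ and $(H_\beta)$ from section \ref{Group}, and form $A\subset N\subset M$ as in section \ref{Masa}. Put $P_\beta=N\rtimes_\theta H_\beta$ for $1\leq\beta\leq\alpha$. By Theorem \ref{MasaThm}, $A$ is a masa in $M$ and $N'\cap M=\mathbb C1$, so each $P_\beta$ is a \IIi factor. In particular this holds for $P_\alpha=M$. As $K$ is countable and, by Lemma \ref{Amenable}, amenable, Connes' results give $M\cong R$.

We have $\Normo{A}{\beta}=P_\beta$ for $1\leq\beta\leq\alpha$ by induction: the case $\beta=1$ is Theorem \ref{MasaThm}, successor steps follow from Lemmas \ref{Tower} and \ref{Cross}, and limit steps from (\ref{Limit}). The same two lemmas give
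$$
\Norm{\Normo{A}{\beta}}/\Unit{\Normo{A}{\beta}}\cong H_{\beta+1}/H_\beta\cong G_\beta,\qquad1\leq\beta<\alpha.
$$
Since $A\neq P_1$ and every $G_\beta$ is non-trivial, the tower increases strictly until it reaches $\Normo{A}{\alpha}=M$. Hence $A$ has length $\alpha$. As $\alpha>1$, the factor $\Norm{A}''=P_1$ is a proper subfactor of $M$, so $A$ is semi-regular.
\end{proof}

\end{document}
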